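# The extensive cost of Fermi statistics at every density, coupling and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that interacting fermions have a strictly higher energy per particle than the corresponding bosons, uniformly in the size of the system, in every dimension $d\ge2$. First, for a large class of superstable interactions at any coupling $g\ge1$, we show that the two ground state energies differ by at least $Ne^{-C\sqrt g}$, and that the power $\sqrt g$ is optimal. We deduce that the energies per particle of the electron gas and of the charged Bose gas never coincide, and differ by at least $e^{-C\sqrt{r_s}}$ at low density. This is the scale predicted for exchange in the Wigner crystal, but crystallization is not assumed. Finally, for a class which includes the electron gas, we show that the average sign of the fermionic path integral decays exponentially in $\beta N$ at every density and temperature.

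## 1. Introduction

The modulus of a fermionic wavefunction is a bosonic wavefunction with the same potential energy and no more kinetic energy. The ground state energies therefore satisfy $E_F\ge E_B$. For a fixed number of particles exceeding the number of spin states, the inequality is strict, because the bosonic ground state is unique and positive. This argument gives no control in the thermodynamic limit, and one can ask whether strong interactions can make the statistics invisible in the energy per particle. They can in dimension one [10]. In higher dimensions particles can turn around each other, and exchange is expected to keep a positive cost per particle, even in a solid.

For dilute gases [15, 14] and for the dense electron gas [11], the Fermi energy dominates the interaction and the question is settled by the known asymptotics. At strong coupling the situation is different. The leading order is classical and does not depend on the statistics, see [12], and [7] for a large mass limit. The dilute electron gas is expected to crystallize [22], and exchange is then attributed to tunnelling [20], with an amplitude $e^{-c\sqrt{r_s}}$ in terms of the Wigner–Seitz radius [3, 18, 2]. These computations presuppose the crystal. For lattice systems, Nie, Katsura and Oshikawa [17] gave conditions for strict inequality in finite volume, and showed that frustrated hopping can reverse it.

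At positive temperature, the same question concerns the ratio $Z_F/Z_B$ of partition functions, which is the average sign in path integral Monte Carlo. Its decay like $e^{-c\beta N}$ is the usual formulation of the fermion sign problem [21, 4]. At low activity and for short-range forces, the positivity of $c$ can be read from the cluster expansion [9]. We know of no proof of either statement for continuous systems outside perturbative regimes.

We prove both statements here, without any information on the phase of the system. Theorem 1 gives $E_F-E_B\ge Ne^{-C\sqrt g}$ for a class of interactions containing the Lennard-Jones and Coulomb potentials, and Proposition 4 shows that the power $\sqrt g$ is optimal in this class. Corollary 5 treats the electron gas, and Theorem 6 gives the exponential decay of the average sign.

## 2. Setting and ground states

Let $d\ge2$, $L\in\mathbb N$ and $\Lambda=(\mathbb R/L\mathbb Z)^d$. We consider $N=L^d$ particles, so the unit of length is chosen to make the density equal to one. For $X=(x_1,\dots,x_N)$ we set
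$$H(g)=\sum_{i=1}^N-\Delta_i+gV(X),\qquad V(X)=\sum_{i=1}^Nv(x_i)+\sum_{i<j}w(x_i-x_j),$$
in the sense of quadratic forms. The particles have $q\ge1$ spin states. We denote by $E_F$ and $E_B$ the lowest eigenvalues on antisymmetric and on symmetric functions.

### 2.1. Assumptions on the interactions

Let $\rho_X=\sum_i\delta_{x_i}$ and $n(Q)=\rho_X(Q)$. We divide $\Lambda$ into unit cubes $\square_a$ and write $n_a=n(\square_a)$. We fix $M\ge1$ and $\gamma>0$, and set $\varpi(x)=(1+|x|)^{-d-\gamma}$, where $|x|$ is the distance to $0$ in $\Lambda$.

The singularity of $w$ is described by a non-increasing function $k:(0,\infty)\to[0,\infty)$ vanishing on $(1,\infty)$. We require that either $k\equiv0$ or $k(0^+)=+\infty$, at an arbitrary rate. We make three assumptions.

**(A1)** We have $|v|\le M$ and $w=u+h$, where $u,h$ are even, $h\in C^4$, and
$$-M\varpi\le u\le M\big(k(|\cdot|)+\varpi\big),\qquad|\nabla^4h|\le M\varpi,\qquad|\Delta h|\le M(\varpi+L^{-d}).$$

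**(A2)** We have $V\ge\mathcal D/M-MN$, where
$$\mathcal D(X)=\sum_an_a^2+\sum_{i<j}k(|x_i-x_j|)+\int_\Lambda|\nabla h*\rho_X|^2 .$$

**(A3)** We have $V\le MN$ when the particles occupy the points of $(\mathbb Z/L\mathbb Z)^d$.

For short-range forces one takes $h=0$, and (A2) is a superstability condition in the sense of Ruelle [19]. It holds for the periodized Lennard-Jones potential in dimensions two and three, at any density. The function $h$ will carry the Coulomb tail in Section 3. Multiplying $V$ by a positive number only changes $M$, so the restriction $g\ge1$ below is harmless.

The positive constants $c,C$ depend only on $d,q,M,\gamma,k$ and may change from line to line. We will often use that $\varpi$ changes by a bounded factor under bounded translations, and that
$$N\le\sum_{i,j}\varpi(x_i-x_j)\le C\sum_an_a^2.\tag{1}$$
For two measures we write $h(\nu,\nu')=\iint h(x-y)\,d\nu(x)\,d\nu'(y)$.

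### 2.2. Strict inequality between the energies

**Theorem 1 (Extensive cost of antisymmetry).** *Assume (A1)–(A3). There are constants $C$ and $L_0$ such that, for all $g\ge1$ and $L\ge L_0$,*
$$E_F-E_B\ge N\,e^{-C\sqrt g}.$$

The proof starts from the probability density of the fermionic ground state. In each of order $N$ disjoint cubes, with a small probability $\varepsilon$, we displace the particles at random. This costs at most $C\varepsilon g$ per cube. On the other hand, an antisymmetric function must either rotate or become small between a configuration and its permutations. Taking the modulus removes the rotation, and the displacements fill the regions where the function is small. The gain in kinetic energy is of order $\varepsilon\log^2\varepsilon$, which beats the cost when $|\log\varepsilon|$ is a large multiple of $\sqrt g$.

*Proof.* **Step 1. A priori bounds and choice of cubes.** Consider the Slater determinant of the integer translates of a smooth radial orbital supported in the ball of radius $1/4$. The average of $h$ against a radial probability measure on a ball of radius $1/2$ differs from its value at the centre by at most the supremum of $|\Delta h|$ on the ball. Hence (A1) and (A3) give $E_F\le CgN$. By (A2), a normalized fermionic ground state $\Psi$ satisfies
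$$\int|\nabla\Psi|^2\le CgN,\qquad\int\mathcal D\,|\Psi|^2\le CN.\tag{2}$$

Let $\ell=(4q)^{1/d}$ and $r=2\sqrt d\,\ell$. Let $Q'\subset Q$ be concentric cubes of sides $\ell$ and $\ell+2r+6$. We call $Q$ *good* for $X$ if $n(Q')>q$, if $n(Q)\le n_0$, and if every particle in $Q'$ is at distance at least $\delta$ from all the others.

To choose $n_0$ and $\delta$, draw $X$ according to $|\Psi|^2$ and translate $Q$ uniformly at random. Then $n(Q')$ has mean $4q$, and its second moment is bounded by (2). By the Cauchy–Schwarz inequality, it exceeds $q$ with probability at least $3p$, for a constant $p>0$. We choose $n_0\ge|Q|/p$, so that the second condition fails with probability at most $p$. If $k\not\equiv0$, the third fails with probability at most $C/k(\delta)$, and we fix $\delta\in(0,1)$ so that this is at most $p$. If $k\equiv0$ we take $\delta=0$.

Averaging over the translations of a grid, we find for $L\ge L_0$ disjoint translates $Q_b\supset Q_b'$ such that
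$$\sum_b\mathbb P_{|\Psi|^2}(Q_b\text{ is good})\ge cN.\tag{3}$$

**Step 2. The bosonic trial state.** Let $\theta_b$ be translates of one smooth function with values in $[0,\pi/4]$, equal to $\pi/4$ on $Q_b'$ and supported within distance $1$ of $Q_b'$. Let $\delta'\le\delta/4$ be given by Lemma 3 below. Let $\varphi_0$ be a Lipschitz function equal to $\pi/2$ on $[0,\delta']$ and to $0$ on $[2\delta',\infty]$. If $\delta=0$ we take $\varphi_0\equiv0$.

A *move* is a quadruple $\xi=(t,z,J,\iota)$, where $t\in(0,1)$, $z\in B(0,r)^N$, $J\subset\{1,\dots,N\}$ and $\iota\in\{0,1\}$. The measure $d\xi$ is the uniform probability in $(t,z)$ and the counting measure in $(J,\iota)$. The proposed displacement $Z_\xi$ has components $tz_i$ for $i\in J$ and $0$ otherwise, and it is carried out when $\iota=1$. With $X'=X+Z_\xi$, we define
$$\varphi=\varphi_0\Big(\min_{i\in J,\ j\ne i}|x_i'-x_j'|\Big),$$
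$$\chi_b(X,\xi)=\big(\iota\cos\varphi+(1-\iota)\sin\varphi\big)\prod_{i\in J}\sin\theta_b(x_i)\prod_{i\notin J}\cos\theta_b(x_i).$$
Thus a move which brings a displaced particle closer than $\delta'$ to another one is never carried out. The minimum above is Lipschitz in $X$ uniformly in $N$, so
$$\int\chi_b^2\,d\xi=1,\qquad\int|\nabla_X\chi_b|^2\,d\xi\le C\big(1+n(Q_b)\big).\tag{4}$$

For a function $F$ on $\Lambda^N$ with values in a Hilbert space, we define the isometries
$$(\mathcal V_bF)(X)=\Big(\xi\mapsto\chi_b(X-\iota Z_\xi,\xi)\,F(X-\iota Z_\xi)\Big),\qquad\mathcal W_bF=\big(\sqrt{1-\varepsilon}\,F,\ \sqrt\varepsilon\,\mathcal V_bF\big),$$
where $0<\varepsilon\le1/2$. Both enlarge the space in which the function takes its values, and $|\cdot|$ always denotes the norm of that space.

A move with $\chi_b\ne0$ only displaces particles of $Q_b$, and leaves them in $Q_b$ at distance at least $2$ from its boundary. Moreover, $\chi_b$ does not depend on the positions of the particles lying outside $Q_b$. Hence the $\mathcal W_b$ commute, up to the order of tensor factors. Our trial state is
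$$\Phi=\Big|\Big(\prod_b\mathcal W_b\Big)\Psi\Big|.$$
The function $\Phi^2$ is the law of the following configuration $\widetilde X$. Draw $X$ according to $|\Psi|^2$, declare each cube *active* independently with probability $\varepsilon$, and perform in each active cube a move of law $\chi_b(X,\xi)^2d\xi$. In particular $\Phi$ is symmetric and normalized.

**Step 3. Potential energy.** Fix $X$. A given particle is displaced with probability at most $\varepsilon$. If one of the particles $i,j$ is displaced, their new distance is at least $\delta'$, so by (A1) their interaction through $u$ increases by at most $C\varpi(x_i-x_j)$. By (1), the terms containing $v$ and $u$ increase on average by at most $C\varepsilon\mathcal D(X)$.

The terms containing $h$ change by $h(\nu,\rho_X)+\frac12h(\nu,\nu)$, where $\nu=\rho_{\widetilde X}-\rho_X$. We control them with the next lemma, proved in the appendix.

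**Lemma 2 (Long-range field).** *Every signed measure $\nu$ on $\Lambda$ satisfies*
$$\sum_a\sup_{\square_a}|\nabla^2h*\nu|^2\le C\sum_a|\nu|(\square_a)^2.$$

We have $\nu=-\operatorname{div}\mathcal E$, where the vector measure $\mathcal E$ is carried by the segments $[x_i,\widetilde x_i]$. It is supported in the active cubes and has mass at most $r\,n(Q_b)$ in $Q_b$. Integrating by parts twice and applying Lemma 2 to $\mathcal E$, we get
$$|h(\nu,\nu)|\le C\sum_{b\text{ active}}n(Q_b)^2.$$
We also have
$$|h(\nu,\rho_X)|\le r\sum_{b\text{ active}}n(Q_b)\sup_{Q_b}|\nabla h*\rho_X|,$$
$$\sup_{Q_b}|\nabla h*\rho_X|^2\le C\int_{Q_b}|\nabla h*\rho_X|^2+C\sup_{Q_b}|\nabla^2h*\rho_X|^2 .$$
By Lemma 2, the last line sums over $b$ to at most $C\mathcal D(X)$. Both terms therefore have expectation at most $C\varepsilon\mathcal D(X)$, and (2) yields
$$\int V\Phi^2\le\int V|\Psi|^2+C\varepsilon N.\tag{5}$$

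**Step 4. Kinetic energy.** Let $\nabla^b$ be the gradient in those variables $x_i$ which lie in $Q_b$, and let $T_b(F)=\int|\nabla^bF|^2$. We define $T_{\rm out}$ in the same way for the complement of the cubes. The first identity in (4) gives the localization formula
$$\int|\nabla_i(\chi_bF)|^2\,d\xi=|\nabla_iF|^2+|F|^2\int|\nabla_i\chi_b|^2\,d\xi .$$
No particle enters or leaves a cube during a move. Hence $\mathcal V_b$ preserves $T_{\rm out}$ and $T_{b'}$ for $b'\ne b$. In particular $T_{\rm out}(\Phi)\le T_{\rm out}(\Psi)$.

Fix $b$ and let $F=\big(\prod_{b'\ne b}\mathcal W_{b'}\big)\Psi$. Then $\Phi^2=(1-\varepsilon)|F|^2+\varepsilon|\mathcal V_bF|^2$, and
$$T_b(F)=T_b(\Psi),\qquad T_b(\mathcal V_bF)\le T_b(\Psi)+C\int\big(1+n(Q_b)\big)|\Psi|^2.$$
For non-negative functions $f_0,f_1$, the identity behind the convexity inequality for gradients [13, Theorem 7.8] gives
$$\begin{aligned}\Big|\nabla\sqrt{f_0^2+f_1^2}\Big|^2&=|\nabla f_0|^2+|\nabla f_1|^2-\frac{|f_1\nabla f_0-f_0\nabla f_1|^2}{f_0^2+f_1^2}\\&\le|\nabla f_0|^2+2|\nabla f_1|^2-\frac12\,\frac{f_1^2\,|\nabla f_0|^2}{f_0^2+f_1^2}.\end{aligned}$$
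We apply this to $f_0=\sqrt{1-\varepsilon}\,|F|$ and $f_1=\sqrt\varepsilon\,|\mathcal V_bF|$ and obtain
$$T_b(\Phi)\le(1+\varepsilon)T_b(\Psi)+C\varepsilon\int\big(1+n(Q_b)\big)|\Psi|^2-\frac14\mathcal G_b,\tag{6}$$
where
$$\mathcal G_b=\int\Big(|\nabla^bF|^2-\big|\nabla^b|F|\big|^2+\big|\nabla^b|F|\big|^2\,\frac{\varepsilon|\mathcal V_bF|^2}{|F|^2+\varepsilon|\mathcal V_bF|^2}\Big).$$
Here and below $0/0=0$. Each particle gives a non-negative contribution to the integrand.

To bound $\mathcal G_b$ from below, we fix the set $S$ of particles lying in $Q_b'$ and the positions of all the others. We keep only the cases where $n=|S|>q$ and $n(Q_b)\le n_0$, and only the derivatives in the variables of $S$. Let $P$ be the set of positions of the other particles of $Q_b$, and
$$\Omega_\lambda=\big\{X\in(Q_b')^n:\ |x_i-x_j|\ge\lambda\text{ for }i\ne j,\ \operatorname{dist}(x_i,P)\ge\lambda\text{ for all }i\big\}.$$
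The moves in the other cubes do not involve the particles of $S$. As a function on $(Q_b')^n$, $F$ thus takes its values in $(\mathbb C^q)^{\otimes n}\otimes\mathfrak K$ for some Hilbert space $\mathfrak K$. It is antisymmetric under simultaneous permutations of the $n$ positions and spins.

For $Y\in\Omega_{2\delta'}$, we keep in $|\mathcal V_bF|^2(Y)$ only the moves with $J=S$ and $\iota=1$ which start in $(Q_b')^n$. They have $\chi_b^2\ge2^{-n_0}$, so
$$|\mathcal V_bF|^2(Y)\ge c\int_{(Q_b')^n}|F(X)|^2\int_{\tau}^1\frac{dt}{t^{nd}}\,dX,\qquad\tau=\frac1r\max_i|x_i-y_i|\le\frac12 .$$
Restricting to $t\le2\tau$, we find a constant $\kappa\in(0,1]$ such that $|\mathcal V_bF|^2\ge\kappa\mathcal R$, where
$$\mathcal R(Y)=\mathbf 1_{\Omega_{2\delta'}}(Y)\int_{(Q_b')^n}\frac{|F(X)|^2}{|X-Y|^{nd-1}}\,dX.\tag{7}$$

We apply Lemma 3 below with $\eta=\kappa\varepsilon$, integrate over the other particles and sum over $S$. The configuration in $Q_b$ has the same law under $|F|^2$ as under $|\Psi|^2$, hence
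$$\mathcal G_b\ge c\,\eta\log^2\!\eta\ \,\mathbb P_{|\Psi|^2}(Q_b\text{ is good})-\eta\big(1+T_b(\Psi)\big).$$
Together with (2), (3), (5) and (6), this gives
$$E_B\le\langle\Phi,H(g)\Phi\rangle\le E_F+\varepsilon N\big(Cg-c\log^2\eta\big).$$
We take $\eta=e^{-C'\sqrt g}$, with $C'$ so large that $\eta\le\min(\eta_0,\kappa/2)$ and that the last bracket is at most $-1$. Since $\varepsilon\ge\eta$, the theorem follows from the next lemma. ∎

**Lemma 3 (Logarithmic gain).** *Let $q<n\le n_0$ and $\delta\ge0$. There exist $c,\eta_0>0$ and $\delta'\in[0,\delta/4]$, with $\delta'>0$ if $\delta>0$, such that the following holds. For every set $P$ of at most $n_0$ points, every antisymmetric $F\in H^1\big((Q')^n,(\mathbb C^q)^{\otimes n}\otimes\mathfrak K\big)$ and every $0<\eta\le\eta_0$,*
$$\int\Big(|\nabla F|^2-\big|\nabla|F|\big|^2+\big|\nabla|F|\big|^2\frac{\eta\mathcal R}{|F|^2+\eta\mathcal R}\Big)\ge c\,\eta\log^2\!\eta\int_{\Omega_\delta}|F|^2-\eta\int\big(|F|^2+|\nabla F|^2\big),\tag{8}$$
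*where $\mathcal R$ is given by (7). The constants depend only on $d,q,n_0,\delta$.*

The proof combines the local exclusion argument of Dyson and Lenard [5] with a logarithmic change of function, as in Moser's proof of the Harnack inequality [16].

*Proof.* Let $m=nd\ge4$. By homogeneity we may assume that $\int|F|^2=1$.

For $X\in\Omega_\delta$, let $U_X$ be the set of $Y\in(Q')^n$ such that the segments joining $Y$ to all the permutations of $X$ lie in $\Omega_{2\delta'}$. This set is invariant under permutations. If $\delta=\delta'=0$, it is the whole cube. Suppose that $\delta>0$. A segment of $\mathbb R^d$ starting at distance at least $\delta$ from the origin meets $B(0,2\delta')$ only if it lies in a cone of aperture $C\delta'/\delta$. We apply this to the differences $x_i-x_j$ and $x_i-y$, $y\in P$, and find that the complement of $U_X$ has measure at most $C(\delta'/\delta)^{d-1}$. Since $d\ge2$, we can fix $\delta'>0$ so that $U_X$ fills at least half of the cube.

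Let $G$ be an antisymmetric function in $H^1$. Its integral over $U_X$ belongs to $(\bigwedge^n\mathbb C^q)\otimes\mathfrak K$, which is $\{0\}$ because $n>q$. Integrating $\nabla G$ along segments and using polar coordinates around $X$, as in [8, Lemma 7.16], we get for almost every $X\in\Omega_\delta$
$$|G(X)|\le\frac1{|U_X|}\int_{U_X}|G(X)-G(Y)|\,dY\le C\int_{\Omega_{2\delta'}}\frac{|\nabla G(Y)|}{|X-Y|^{m-1}}\,dY.$$
The kernel is integrable, so by the Cauchy–Schwarz inequality
$$|G(X)|^2\le C\int_{\Omega_{2\delta'}}\frac{|\nabla G(Y)|^2}{|X-Y|^{m-1}}\,dY.\tag{9}$$

Let $\Sigma=\Omega_\delta\cap\{\eta^{1/8}\le|F|\le\eta^{-1/4}\}$. The Gagliardo–Nirenberg inequality $\int|F|^{2+4/m}\le C(1+\int|\nabla F|^2)$ implies
$$\int_\Sigma|F|^2\ge\int_{\Omega_\delta}|F|^2-C\eta^{1/m}\Big(1+\int|\nabla F|^2\Big).\tag{10}$$
Let $\mathcal R_\Sigma\le\mathcal R$ be defined by restricting the integral in (7) to $\Sigma$. Then $\mathcal R_\Sigma\le C_1\eta^{-1/2}$ for a constant $C_1$. We set
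$$\sigma^2=C_1\eta^{1/2}\ge\eta\mathcal R_\Sigma,\qquad G=\frac F{|F|}\operatorname{arsinh}\frac{|F|}\sigma .$$
The function $G$ is antisymmetric. By the chain rule and the bound $\operatorname{arsinh}x\le x$,
$$|\nabla G|^2\le\frac{|\nabla F|^2-\big|\nabla|F|\big|^2}{\sigma^2}+\frac{\big|\nabla|F|\big|^2}{|F|^2+\sigma^2}.$$
The integrand on the left of (8) is therefore at least $\eta\mathcal R_\Sigma|\nabla G|^2$.

For $\eta$ small we have $|G|\ge|\log\eta|/10$ on $\Sigma$. Multiplying (9) by $|F(X)|^2$ and integrating over $\Sigma$ gives
$$\int\mathcal R_\Sigma|\nabla G|^2\ge c\int_\Sigma|F|^2|G|^2\ge c\log^2\!\eta\int_\Sigma|F|^2.$$
We conclude with (10), since $\eta^{1/m}\log^2\eta\to0$. ∎

### 2.3. Optimality of the exponent

**Proposition 4 (A matching example).** *Let $w=\mathbf 1(|x|_\infty\le1/2)$. Let $v$ vanish on the cubes of side $1/4$ centred at the integer points, and equal $1$ elsewhere. Then (A1)–(A3) hold, and $E_F-E_B\le CNe^{-\sqrt g/16}$ for large $g$.*

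*Proof.* The assumptions hold with $h=0$ and $k\equiv0$. For (A2), split each unit cube into $2^d$ cubes of side $1/2$.

Let $e\le16d\pi^2$ be the lowest Neumann eigenvalue of $-\Delta+gv$ on $[-\frac12,\frac12]^d$, with normalized eigenfunction $f$, and assume that $g\ge32d\pi^2$. When $n\ge2$ particles lie in this cube, their potential energy is at least $g(n-1)\ge ne$. Dropping the interactions between different cubes and using Neumann bracketing, we get $E_B\ge Ne$.

Let $\psi=\frac12\sqrt g\,\operatorname{dist}(\cdot,\{v=0\})$. Agmon's identity [1] reads
$$\int|\nabla(f\exp\psi)|^2+\int\big(gv-e-|\nabla\psi|^2\big)f^2\exp(2\psi)=0.$$
It shows that the mass of $f^2$ on $\{|x|_\infty\ge3/16\}$ is at most $2\exp(-\sqrt g/16)$. Multiplying $f$ by a fixed cut-off equal to $1$ on $\{|x|_\infty\le3/16\}$ and supported in $\{|x|_\infty<1/4\}$ thus raises its Rayleigh quotient by at most $C\exp(-\sqrt g/16)$. The integer translates of this orbital do not interact, and their Slater determinant gives the bound on $E_F$. ∎

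## 3. The electron gas

Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $p_t^\Lambda$ be its periodization. Up to a positive factor, the periodic potential $|x|^{-s}$ with a neutralizing background is
$$w=\int_0^\infty t^{\alpha-1}\big(p_t^\Lambda-L^{-d}\big)\,dt,\qquad\alpha=\frac{d-s}2.\tag{11}$$
The electron gas corresponds to $v=0$, $s=1$ and $d\in\{2,3\}$. In atomic units, its Hamiltonian is a constant multiple of $r_s^{-2}H(g)$, with $g$ proportional to the Wigner–Seitz radius $r_s$.

**Corollary 5 (Electron gas and charged Bose gas).** *Theorem 1 applies to (11) whenever $d-2\le s<d$ and $s>0$. In particular, for the electron gas in dimension two or three,*
$$\liminf_{L\to\infty}\frac{E_F-E_B}N>0\quad\text{for every }r_s>0,$$
*and this limit inferior is at least $e^{-C\sqrt{r_s}}$ for all $r_s\ge1$.*

This is the lower bound in the prediction of [3, 18], up to the constant in the exponent. We do not prove the corresponding upper bound for the electron gas.

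*Proof.* We have $0<\alpha\le1$ and $\alpha<d/2$. We take $k(\lambda)=\lambda^{-s}\mathbf 1(\lambda\le1)$ and
$$u=\int_0^1t^{\alpha-1}p_t^\Lambda\,dt,\qquad h=\int_1^\infty t^{\alpha-1}\big(p_t^\Lambda-L^{-d}\big)\,dt-\frac1{\alpha L^d}.$$
The function $u$ is positive, comparable to $|x|^{-s}$ for $|x|\le\sqrt d$, and has Gaussian decay. From $|\nabla^jp_t|\le Ct^{-(d+j)/2}e^{-|x|^2/8t}$ we get $|\nabla^4h|\le C(1+|x|)^{-d-2}$. If $\alpha<1$ we get in the same way $|\Delta h|\le C(1+|x|)^{-d-2+2\alpha}$, while for $\alpha=1$ we have $\Delta h=L^{-d}-p_1^\Lambda$. This proves (A1).

The Fourier coefficients of $h$ satisfy $0\le\widehat h(p)\le|p|^{-2}$ for $p\ne0$. Since $0\le p_t^\Lambda(0)-L^{-d}\le Ct^{-d/2}$, we also have $|h(0)|\le C$. Therefore
$$2\sum_{i<j}h(x_i-x_j)=h(\rho_X,\rho_X)-Nh(0)\ge\int|\nabla h*\rho_X|^2-CN.$$
With the lower bound on $u$, this proves (A2). Finally, the Poisson formula gives $\sum_{a\in\mathbb Z^d}p_t(a)=1+O(e^{-t})$ for $t\ge1$. Hence $\sum_{a\ne0}w(a)\le C$, which is (A3).

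For $r_s\ge1$ we absorb a fixed factor into $w$ and apply Theorem 1 with $g=r_s$. For a fixed $r_s<1$ we absorb the whole coupling into $w$ and take $g=1$. ∎

## 4. The average sign at positive temperature

Let $Z_F(\beta)$ and $Z_B(\beta)$ be the traces of $e^{-\beta H(g)}$ on antisymmetric and on symmetric functions, with $q$ spin states in both cases.

**Theorem 6 (Exponential decay of the average sign).** *Assume (A1)–(A3), with $k(\lambda)\le M\lambda^{-s}$ for some $0\le s<2$. For every $g\ge1$ and $\beta_0>0$, there are $c>0$ and $L_0$ such that*
$$\frac{Z_F(\beta)}{Z_B(\beta)}\le e^{-c\beta N}\qquad\text{for all }\beta\ge\beta_0\text{ and }L\ge L_0.$$
*Without the condition on $k$, the same holds when $\beta_0$ is large enough.*

Equivalently, the free energies per particle differ by at least $c$, uniformly down to zero temperature. The theorem covers bounded superstable potentials satisfying (A1), and the electron gas at every density and temperature.

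In the proof, we reconnect pairs of neighbouring paths, which changes the sign of the permutation. We keep the centre of mass of each pair fixed. Two such operations then interact only through the fourth derivatives of $h$, which are summable even for the Coulomb potential.

*Proof.* Constants may now also depend on $g,s,\beta_0$. The partition function of the ideal Bose gas is at most $2^N\prod_p(1-e^{-\beta p^2}/2)^{-q}\le e^{CN}$, and that of the ideal Fermi gas is smaller. For $\beta\ge1$ we deduce from (A2) and $E_F\le CN$ that
$$Z_F(\beta)\le e^{-(\beta-1)E_F}Z_F(1)\le e^{-\beta E_F+CN},\qquad Z_B(\beta)\ge e^{-\beta E_B}.$$
Theorem 1 then gives the result for $\beta$ larger than some $\beta_1$, with no condition on $k$. It remains to treat $\beta\in[\beta_0,\beta_1]$, and all the constants below are uniform on this interval.

**Step 1. Paths.** By the Feynman–Kac formula [9],
$$Z_B=\int e^{-A}\,d\mu,\qquad Z_F=\int\operatorname{sgn}(\pi)\,e^{-A}\,d\mu,\qquad A=g\int_0^\beta V(\omega(t))\,dt.$$
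A configuration consists of points $x_i\in\Lambda$ carrying spins, a permutation $\pi$ preserving the spins, vectors $y_i\in\mathbb R^d$ such that $x_i+y_i=x_{\pi(i)}$ in $\Lambda$, and independent Brownian bridges $B_i$ vanishing at times $0$ and $\beta$. The paths are
$$\omega_i(t)=x_i+\frac t\beta\,y_i+B_i(t).$$
The measure $\mu$ is $\frac1{N!}\prod_ip_\beta(y_i)\,dx_i$ times the law of the bridges, summed over the discrete variables. Its mass is the partition function of the ideal Bose gas.

Let $r_i=|y_i|+\sup|B_i|$. We call a configuration *typical* if
$$\sum_ir_i^2\le KN,\qquad\int_0^\beta\mathcal D(\omega(t))\,dt\le KN.$$
We have $p_\beta(y)e^{|y|^2/8\beta}=2^{d/2}p_{2\beta}(y)$, and $\sup|B_i|$ has Gaussian tails. Hence $\int\exp(c\sum_ir_i^2)\,d\mu\le e^{CN}$. By (A2), the configurations which are not typical contribute at most $e^{(C-cK)N}$ to $Z_B$. Since $Z_B\ge e^{-CN}$, we can fix $K$ so that this is at most $e^{-N}Z_B$.

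**Step 2. Choice of the pairs.** Divide $\Lambda$ into equal cubic boxes with centres $z_b$ and side between $\ell$ and $2\ell$, where $\ell^d=4q$. In each box containing more than $q$ of the points $x_i$, select the first pair $i<j$ of particles with equal spins. We identify the box with a subset of $\mathbb R^d$ and lift the two paths accordingly. The pair is *short* if $\omega_i(\beta)$ and $\omega_j(\beta)$ are within distance $R$ of $z_b$, and if $\sup|B_i\pm B_j|\le R$.

We claim that for $R$ large, a typical configuration has at least $cN$ short pairs. At least $N/2$ particles have $r_i\le\sqrt{2K}$. Let $N_b$ be the number of them starting in the box $b$. They stay at bounded mutual distances, so
$$\sum_bN_b^2\le C\inf_t\mathcal D(\omega(t))\le CN.$$
There are at most $N/4q$ boxes, so those with $N_b>q$ contain at least $N/4$ of these particles. By the Cauchy–Schwarz inequality there are at least $cN$ such boxes. At most $CN/R^2$ selected pairs fail to be short, which proves the claim. We also take $R$ so large that short pairs stay in $B(z_b,2R)$, and that $\sup|B_i-B_j|\le R$ has probability at least $1/2$.

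Among the boxes carrying a short pair we choose, by a fixed rule, a maximal family $\mathcal B$ whose centres are at mutual distances at least $R'$. The constant $R'\ge4R+2$ is fixed below. For typical configurations we have $|\mathcal B|\ge cN$, with $c$ depending on $R'$.

For $b\in\mathcal B$, with pair $i<j$, let
$$\sigma_b=\operatorname{sign}\big(\pi(j)-\pi(i)\big),\qquad\zeta_b=(\sigma_b,\,B_i-B_j).$$
We condition on $\mathcal B$ and on all the data other than the $\zeta_b$. For a pair of $\mathcal B$, these data include $B_i+B_j$ and the unordered set of the two lifted endpoints with their labels. Changing $\sigma_b$ exchanges the endpoints and composes $\pi$ with a transposition. Neither this operation nor a change of $B_i-B_j$ within $\{\sup|B_i-B_j|\le R\}$ modifies $\mathcal B$.

Under the conditioned measure $\mu$, the $\zeta_b$ are therefore independent. Both values of $\sigma_b$ have probability at least $c$, because $y_i$ and $y_j$ are bounded. The bridge $B_i-B_j$ is independent of $\sigma_b$ and is conditioned on an event of probability at least $1/2$. Up to a fixed sign, $\operatorname{sgn}\pi=\prod_{b\in\mathcal B}\sigma_b$.

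**Step 3. Decomposition of the action.** The centre $\bar\omega_b=(\omega_i+\omega_j)/2$ does not depend on $\zeta_b$. We write
$$\rho_{\omega(t)}=\bar\rho_t+\sum_{b\in\mathcal B}\nu_b,\qquad\nu_b=\delta_{\omega_i(t)}+\delta_{\omega_j(t)}-2\delta_{\bar\omega_b(t)},$$
where $\bar\rho_t$ is fixed by the conditioning. Each $\nu_b$ is a second difference. Hence, also for $b=b'$,
$$|h(\nu_b,\nu_{b'})|\le C\varpi(z_b-z_{b'}),\qquad|h(\nu_b,\bar\rho_t)|\le C\sup_{B(z_b,2R)}|\nabla^2h*\bar\rho_t|.$$
Distinct pairs stay at distance more than $1$ from each other, so their interaction through $u$ is also bounded by $C\varpi(z_b-z_{b'})$. It follows that
$$A=A_0+\sum_{b\in\mathcal B}A_b(\zeta_b)+\sum_{b<b'}I_{bb'}(\zeta_b,\zeta_{b'}),\qquad\|I_{bb'}\|_\infty\le C\varpi(z_b-z_{b'}),$$
where $A_0$ is fixed and $C$ does not depend on $R'$. The term $A_b$ collects the external potential on the pair, $h(\nu_b,\bar\rho_t)+\frac12h(\nu_b,\nu_b)$, and the interaction $u$ within the pair and with the particles belonging to no pair of $\mathcal B$. We fix $R'$ so large that
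$$\sum_{b<b'}\|I_{bb'}\|_\infty\le|\mathcal B|/32.$$

The following quantity is fixed by the conditioning:
$$m_b=1+\int_0^\beta\Big(\frac{(\varpi*\bar\rho_t)(z_b)}{(t(\beta-t))^{s/2}}+\sup_{B(z_b,2R)}|\nabla^2h*\bar\rho_t|\Big)dt.$$
By (A1) we have $A_b\ge-Cm_b$. At time $t$, the singularity $k$ couples the pair to at most $C(\varpi*\bar\rho_t)(z_b)$ particles. The argument of each singular term, including the one within the pair, is a fixed vector plus a non-zero multiple of $(B_i-B_j)(t)$. The expectation of such a term is at most $C(t(\beta-t))^{-s/2}$. Thus $\mathbb E_\mu[A_b\mid\sigma_b]\le Cm_b$. Let $\lambda_b$ be the probability law of $\zeta_b$ proportional to $e^{-A_b}d\mu$. Jensen's inequality gives
$$\lambda_b(\sigma_b=\pm1)\ge c\,e^{-Cm_b}.\tag{12}$$

We always have $\sum_b(\varpi*\bar\rho_t)(z_b)\le CN$. The measure $\bar\rho_t$ is obtained from $\rho_{\omega(t)}$ by bounded displacements, so Lemma 2 gives
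$$\sum_b\sup_{B(z_b,2R)}|\nabla^2h*\bar\rho_t|\le C\mathcal D(\omega(t)).$$
Since $s<2$, typical configurations belong to the event
$$\Big\{|\mathcal B|\ge cN,\ \sum_{b\in\mathcal B}m_b\le CN\Big\},$$
which depends only on the conditioned data. On this event, at least half of the $m_b$ are bounded by a constant. By (12), $|\int\sigma_b\,d\lambda_b|\le e^{-a}$ for those $b$, with a constant $a\in(0,1/2]$.

The next lemma then bounds the conditional average of $\operatorname{sgn}\pi$ under $e^{-A}d\mu$ by $e^{-cN}$. With Step 1, we obtain $Z_F\le(e^{-cN}+e^{-N})Z_B$, which proves the theorem. ∎

**Lemma 7 (Weakly coupled signs).** *Let $(\lambda_b)_{b\in\mathcal B}$ be finitely many probability measures, and let $\sigma_b(\zeta_b)\in\{\pm1\}$. Assume that $|\int\sigma_b\,d\lambda_b|\le e^{-a}$ for at least half of the indices, where $0<a\le1/2$, and that $\sum_{b<b'}\|I_{bb'}\|_\infty\le|\mathcal B|/32$. Then, for the probability measure proportional to $\exp(-\sum_{b<b'}I_{bb'})\prod_bd\lambda_b$,*
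$$\Big|\mathbb E\prod_b\sigma_b\Big|\le e^{-a|\mathcal B|/4}.$$

*Proof.* We use the coupling of Edwards and Sokal [6]. For each edge $e=\{b,b'\}$, write $\exp(\|I_e\|_\infty-I_e)=1+f_e$, with $f_e\ge0$. Expanding the product over the edges, we see that our measure is the marginal of the law of $(\zeta,\Gamma)$ proportional to $\prod_{e\in\Gamma}f_e\prod_bd\lambda_b$, where $\Gamma$ is a set of edges.

Given $\Gamma$, the variable at an isolated vertex has law $\lambda_b$ and is independent of all the others. At most $2|\Gamma|$ vertices are not isolated, so
$$\Big|\mathbb E\Big[\prod_b\sigma_b\,\Big|\,\Gamma\Big]\Big|\le\exp\big(-a|\mathcal B|/2+2a|\Gamma|\big).$$
Given $\zeta$, the edges are present independently, with probabilities $f_e/(1+f_e)\le2\|I_e\|_\infty$. Since $\exp(2a)-1\le4a$,
$$\mathbb E\exp(2a|\Gamma|)\le\exp\Big(8a\sum_e\|I_e\|_\infty\Big)\le\exp(a|\mathcal B|/4).$$
Combining the two bounds proves the lemma. ∎

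## Appendix

*Proof of Lemma 2.* Let $f=h*\nu$. By (A1) and Young's inequality for sequences,
$$\sum_a\sup_{\square_a}\big(|\Delta f|^2+|\nabla^4f|^2\big)\le C\sum_a|\nu|(\square_a)^2.$$
On $\square_a$, the function $\nabla^2f$ differs from an affine function by at most $C\sup_{\square_a}|\nabla^4f|$. All norms on affine functions are equivalent, so
$$\sup_{\square_a}|\nabla^2f|^2\le C\int_{\square_a}|\nabla^2f|^2+C\sup_{\square_a}|\nabla^4f|^2 .$$
We sum over $a$ and use that $\int_\Lambda|\nabla^2f|^2=\int_\Lambda|\Delta f|^2$. ∎
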